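\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\heading}[1]{\par\smallskip\noindent\textbf{#1}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\ADS}{\mathsf{ADS}}
\newcommand{\ADC}{\mathsf{ADC}}
\newcommand{\SADS}{\mathsf{SADS}}
\newcommand{\GSADC}{\mathsf{General}\text{-}\mathsf{SADC}}
\newcommand{\CAC}{\mathsf{CAC}}
\newcommand{\OCAC}{\omega\text{-}\mathsf{CAC}}
\newcommand{\SCAC}{\mathsf{SCAC}}
\newcommand{\WSCAC}{\mathsf{WSCAC}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cred}{\leq_{\mathrm{c}}}
\newcommand{\ncred}{\nleq_{\mathrm{c}}}
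\newcommand{\ured}{\leq_{\mathrm{W}}}
\newcommand{\nured}{\nleq_{\mathrm{W}}}
\newcommand{\gred}{\leq_{\mathrm{gW}}}
\newcommand{\ngred}{\nleq_{\mathrm{gW}}}
\newcommand{\up}{\mathbf{u}}
\newcommand{\dn}{\mathbf{d}}
\newcommand{\zr}{\mathbf{0}}

\begin{document}

\title[Parallel applications of principles about orders]{Parallel applications of principles about\\ partial and linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Astor, Dzhafarov, Solomon, and Suggs proved that $\SADS$ is not Weihrauch reducible to $\ADC$ or to $\D^2$, that $\GSADC$ is not Weihrauch reducible to $\SADS$, and that $\WSCAC$ is not computably reducible to $\SCAC$. Each of these results rules out a single application of a principle. We determine what happens when more applications are allowed. We show that $\SADS$ is not Weihrauch reducible to any finite product of copies of $\ADC$ and $\D^2$, and that every instance that does not compute one of its own solutions is a witness. No number of applications of $\SADS$, even in series, uniformly solves $\GSADC$. For partial orders there is a threshold: $\WSCAC$ is computably reducible to $\SCAC^k$ if and only if $k \geq 3$. More generally, it is computably reducible to $\SCAC^m \times \SADS^n$ if and only if $m \geq 2$ and $m+n \geq 3$, and it is Weihrauch reducible to none of these products. One computable partial order witnesses all the negative results about $\WSCAC$.
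\end{abstract}

\maketitle

\section{Introduction}

The ascending/descending sequence principle ($\ADS$) and the chain/antichain principle ($\CAC$) are consequences of Ramsey's theorem for pairs whose systematic study began with Hirschfeldt and Shore \cite{HS}. Both have variants that $\RCA_0$ cannot tell apart. Astor, Dzhafarov, Solomon, and Suggs \cite{ADSS} separated several of these variants by means of reducibilities that permit only one use of a principle. They proved that
\begin{gather*}
\SADS \nured \ADC, \qquad \SADS \nured \D^2,\\
\GSADC \nured \SADS, \qquad \WSCAC \ncred \SCAC.
\end{gather*}
(The principles are defined in Section \ref{sec:bkg}.) Patey \cite[Section 6]{Patey} later gave a shorter proof of the last result, with a computable instance as the witness. Hughes \cite{Hughes} obtained further separations, involving the restriction of $\CAC$ to orders that respect the natural order. These results too concern a single application. Here we ask how many applications are needed, and whether they can be made in parallel.

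We view a principle as a \emph{problem}, with \emph{instances} and \emph{solutions}. See \cite{DM} for general background.

\begin{definition}
Let $\mathsf{P}$ and $\mathsf{Q}$ be problems.
\begin{enumerate}
\item $\mathsf{P} \cred \mathsf{Q}$ (\emph{computable reducibility}) means that each $\mathsf{P}$-instance $X$ computes a $\mathsf{Q}$-instance, every solution to which computes, together with $X$, a solution to $X$.
\item $\mathsf{P} \ured \mathsf{Q}$ (\emph{Weihrauch reducibility}) means that both computations in (1) can be performed by fixed Turing functionals.
\item $\mathsf{P} \gred \mathsf{Q}$ (\emph{generalized Weihrauch reducibility} \cite{HJ}) means that a fixed functional, given a $\mathsf{P}$-instance, successively poses $\mathsf{Q}$-instances, each computed from the input and the solutions received so far, and after finitely many rounds announces a solution to the input, whichever solutions it receives.
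\item The \emph{parallel product} $\mathsf{P} \times \mathsf{Q}$ takes an instance of each problem and asks for a solution to each. We write $\mathsf{Q}^k$ for the product of $k$ copies of $\mathsf{Q}$.
\end{enumerate}
\end{definition}

Separations need not survive the passage to products; see \cite{DGHPP} for examples. For Ramsey's theorem, Liu \cite{Liu} and Cervelle, Gaudelier, and Patey \cite{CGP} showed that no finite product of $2$-colorings can do the work of one $3$-coloring. We find that the three Weihrauch separations above likewise survive all finite products. The separation of $\WSCAC$ from $\SCAC$ behaves differently. It survives two factors and fails at three.

Section \ref{sec:bkg} contains the definitions and the statements of the results, which are summarized in Table \ref{tab:summary}. The proofs for linear orders are in Section \ref{sec:lin}, and those for partial orders in Section \ref{sec:po}.

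\section{Background}\label{sec:bkg}

All orders have field $\omega$, and $<$ is the natural order. For finite sets, $F > m$ means that every element of $F$ exceeds $m$, and $F < F'$ means that every element of $F$ is less than every element of $F'$. These hold vacuously for empty sets, and we use the same convention with other orders. A binary string is regarded as an initial segment of a set, and its \emph{elements} are the positions where it is $1$.

In a partial order $P$, a number $x$ is \emph{small} if $x <_P y$ for almost all $y$, \emph{large} if $y <_P x$ for almost all $y$, and \emph{isolated} if it is incomparable with almost all $y$.

\begin{definition}
Let $M$ be a linear order.
\begin{enumerate}
\item A set is an \emph{ascending} (\emph{descending}) \emph{sequence} if $<_M$ agrees with $<$ (with $>$) on it. In either case it is \emph{monotone}.
\item An infinite set is an \emph{ascending} (\emph{descending}) \emph{chain} if it has order type $\omega$ (order type $\omega^*$) under $M$.
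\item $M$ is \emph{stable} if each number is small or large.
\end{enumerate}
\end{definition}

\heading{$\ADS$ and $\SADS$.} Given a linear order, $\ADS$ asks for an infinite monotone sequence. $\SADS$ is its restriction to orders of type $\omega + \omega^*$.

\heading{$\ADC$ and $\GSADC$.} Given a linear order, $\ADC$ asks for an ascending or descending chain. $\GSADC$ is its restriction to stable orders.

\heading{$\D^2$.} Given a finite coloring $c$ of pairs such that $\lim_y c(x,y)$ exists for all $x$, $\D^2$ asks for an infinite set on which this limit is constant. (Here the superscript is part of the name.)
\smallskip

We first note that two applications of $\ADC$ in series close the gap between chains and sequences.

\begin{proposition}\label{prop:two}
One application of $\GSADC$ uniformly finds the limit of an eventually constant binary sequence. Two successive applications of $\ADC$ uniformly solve $\ADS$.
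\end{proposition}

\begin{proof}
Given $\chi : \omega \to 2$, order $\chi^{-1}(0)$ naturally and place above it $\chi^{-1}(1)$ in reverse. This order is stable, and $\chi$ is constant on each of its ascending or descending chains. This gives the first claim.

Now list an $\ADC$-solution to an order $M$ in natural order. An ascending chain produces a new $M$-maximum infinitely often and a new $M$-minimum finitely often, and a descending chain does the opposite. By the first claim, a second application tells us which kind of chain we have. We can then thin it to a monotone sequence.
\end{proof}

Our first theorem says that applications in parallel never help to find a monotone sequence in a stable order.

\begin{theorem}\label{thm:adc}
Let $Z$ be a set, and let $M$ be a $Z$-computable stable linear order with no $Z$-computable infinite monotone sequence. Let $M_0,\ldots,M_{k-1}$ be $Z$-computable linear orders, and let $\chi$ be a finite coloring of $\omega$, of any complexity. Then no $Z$-computable functional produces an infinite monotone sequence for $M$ from every tuple consisting of an $\ADC$-solution to each $M_j$ and an infinite $\chi$-monochromatic set.

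In particular, $\SADS \nured (\ADC \times \D^2)^k$ for every $k$.
\end{theorem}

\begin{theorem}\label{thm:gw}
$\GSADC \ngred \SADS$.
\end{theorem}

We pass to partial orders.

\begin{definition}
A partial order $P$ is
\begin{enumerate}
\item \emph{weakly stable} if each number $x$ is small, isolated, or large, in which case the \emph{type} $\ell(x)$ is $-1$, $0$, or $1$, respectively;
\item \emph{stable} if it is weakly stable and has no small elements or no large elements;
\item \emph{$\omega$-ordered} if $x <_P y$ implies $x < y$.
\end{enumerate}
A \emph{solution} to $P$ is an infinite chain or antichain.
\end{definition}

\heading{$\WSCAC$, $\SCAC$, and $\OCAC$.} These ask for a solution to a given weakly stable \cite{JKLLS}, stable \cite{HS}, or $\omega$-ordered \cite{Hughes} partial order, respectively.
\smallskip

We use the following facts about a weakly stable $P$ without comment. The map $\ell$ is order preserving, and every small element is below every large one. An infinite chain has no isolated elements, and an infinite antichain has only isolated elements. An infinite set of numbers of one given type can be thinned to a solution, uniformly in $P$.

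For a partial order $P$, define $\omega$-ordered partial orders $P^+$ and $P^-$ by
\[
x <_{P^+} y \iff x < y \text{ and } x <_P y, \qquad
x <_{P^-} y \iff x < y \text{ and } y <_P x.
\]
If $P$ is weakly stable then both are stable. An infinite antichain of $P^+$ has no $P$-small element, and an infinite antichain of $P^-$ has no $P$-large element. Solving $P^+$, and then solving $P^-$ on the resulting set, solves $P$. So two successive applications of $\SCAC$ uniformly solve $\WSCAC$ (cf.\ \cite{JKLLS,Hughes}). The next theorem removes the dependence of one application on another, at the price of one additional instance.

\begin{theorem}\label{thm:three}
$\WSCAC \cred \SCAC \times \SCAC \times \SADS$.
\end{theorem}

The third factor cannot be dropped, neither of the first two can be replaced by any number of copies of $\ADS$, and no number of factors makes the reduction uniform.

\begin{theorem}\label{thm:main}
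There is a computable weakly stable partial order $G$ with the following properties.
\begin{enumerate}
\item Any two computable $\omega$-ordered partial orders have solutions whose join computes no solution to $G$.
\item Every computable $\omega$-ordered partial order has a solution that belongs to an $\omega$-model of $\RCA_0 + \ADS$ containing no solution to $G$.
\item Given finitely many computable $\omega$-ordered partial orders, no Turing functional takes every tuple of solutions to them to a solution to $G$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For all $m,n \in \omega$,
\[
\WSCAC \cred \SCAC^m \times \SADS^n \iff m \geq 2 \text{ and } m+n \geq 3,
\]
and $\WSCAC \nured \SCAC^m \times \SADS^n$. The same holds with $\OCAC$ in place of $\SCAC$, with $\ADS$ in place of $\SADS$, or both.
\end{corollary}

\begin{proof}
If $M$ is a linear order, the solutions to $M^+$ are the infinite monotone sequences for $M$. Hence $\ADS \ured \OCAC$ and $\SADS \ured \SCAC$. If $P$ is stable with no large elements, a solution to $P^+$ is a $P$-chain or a set of $P$-isolated numbers, and its first two elements tell us which. If $P$ has no small elements, the same is true of $P^-$. So each instance of $\SCAC$ or $\ADS$ computes an $\omega$-ordered partial order, all of whose solutions are converted to solutions of that instance by a single functional. The negative claims now follow from Theorem \ref{thm:main}, and the positive ones from Theorem \ref{thm:three}.
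\end{proof}

\begin{table}[ht]
\begin{tabular}{ll|ccc}
 & & in parallel, & in parallel, & in series,\\
$\mathsf{P}$ & $\mathsf{Q}$ & non-uniformly & uniformly & uniformly\\
\hline
$\SADS$ or $\ADS$ & $\ADC$ & $1$ & $\infty$ & $2$\\
$\GSADC$ & $\SADS$ & $0$ & $\infty$ & $\infty$\\
$\WSCAC$ & $\SCAC$ & $3$ & $\infty$ & $2$
\end{tabular}
\medskip
\caption{The least number of applications of $\mathsf{Q}$ that solve $\mathsf{P}$, where $\infty$ means that no finite number suffices. The middle row is for the instances not of type $\omega+\omega^*$; for all instances, $0$ becomes $1$ and the other entries are unchanged. At each entry $3$ or $\infty$, the lower bound from \cite{ADSS} for the full problem was $2$.}\label{tab:summary}
\end{table}

\section{Linear orders}\label{sec:lin}

The blobs and forests below are a compactness version of those in \cite{ADSS}, which derive from Seetapun's argument \cite{SS}. There a forest is used to modify the instance. We instead use it to locate a small or large element of a fixed instance.

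\begin{proof}[Proof of Theorem \ref{thm:adc}]
Suppose $\Psi$ is such a functional. If some $M_j$ has a $Z$-computable $\ADC$-solution, build that solution into $\Psi$ and discard $M_j$.

For each remaining $j$, every infinite $Z$-computable set $X$ contains infinite sequences of both directions for $M_j$. Indeed, suppose $X$ contains no infinite ascending sequence. Then it is reverse well-ordered, and its final segment of type $\omega^*$ is either $X$ or $\{y \in X : y >_{M_j} x\}$ for some $x$. This is a $Z$-computable descending chain. The other direction is symmetric.

Fix a nonprincipal ultrafilter $\mathcal{U}$ on $\omega$. Let $\chi'(x)$ record $\chi(x)$ and, for each $j$, whether $\{y : x <_{M_j} y\} \in \mathcal{U}$. Say $\chi' : \omega \to r$. Fix $n_0$ such that each value of $\chi$ taken above $n_0$ is taken infinitely often.

Every string $\tau$ whose elements exceed $n_0$ and are $\chi'$-monochromatic extends to a solution in each coordinate separately. This is clear for $\chi$. For $M_j$, either infinitely many numbers lie above all elements of $\tau$, or infinitely many lie below all of them. In the first case extend $\tau$ by an ascending sequence from those numbers, and in the second by a descending one.

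An \emph{ascending blob} is a pair $(\tau,x)$ such that the elements of $\tau$ exceed $n_0$ and $\Psi$, with $\tau$ in every coordinate, puts into its output both $x$ and some $y > x$ with $x <_M y$. A \emph{descending blob} is defined with $y <_M x$ instead. If $(\tau,x)$ is an ascending blob and $\tau$ is $\chi'$-monochromatic, then by the previous paragraph $x$ belongs to an infinite ascending sequence for $M$, so $x$ is small. For a descending blob, $x$ is large.

A \emph{forest} is a finite set of blobs of one direction such that every coloring $\omega \to r$ makes the string of at least one of them monochromatic. The set of forests of either direction is $Z$-c.e.

For every $m$, there is a forest all of whose blobs $(\tau,x)$ have $x > m$. If not, compactness gives colorings $\theta_0,\theta_1 : \omega \to r$ such that no ascending blob with $x > m$ is $\theta_0$-monochromatic and no descending blob with $x > m$ is $\theta_1$-monochromatic. Take an infinite set $H$ of numbers above $n_0$ that is monochromatic for $\theta_0$, $\theta_1$, and $\chi$, and monotone for every $M_j$. With $H$ in every coordinate, $\Psi$ outputs an infinite monotone sequence. So an initial segment of $H$ gives a blob with $x > m$, a contradiction.

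One direction, say ascending, occurs for infinitely many $m$. In an ascending forest some blob is $\chi'$-monochromatic, so the $M$-least of the numbers $x$ in the forest is small. Thus $Z$ enumerates infinitely many small numbers, and so computes an infinite ascending sequence for $M$. This is a contradiction.

For the last assertion, take an order $M$ of type $\omega + \omega^*$ with no $M$-computable infinite monotone sequence (e.g., the generic order of \cite[Section 3]{ADSS}), and let $Z = M$. Given instances of $\D^2$, let $\chi$ be the product of their limit colorings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gw}]
Otherwise, by Proposition \ref{prop:two}, some computable strategy finds the limit of an eventually constant binary sequence by successive calls to $\SADS$. A \emph{position} consists of such a sequence and correct answers to the calls made so far.

For each order of type $\omega+\omega^*$, fix one infinite ascending and one infinite descending sequence. The positions with input $0^\omega$ that use only these answers form a binary tree with no infinite branch, hence a finite tree. We show, from the leaves to the root, that for each position in this tree there is an $n$ as follows: every position of the same length that agrees with it below $n$ in each component can be continued so that the strategy outputs $0$.

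At a leaf, take $n$ above the use of the output. At any other position, let $M$ be the call made, let $H_0$ and $H_1$ be its fixed ascending and descending answers, and let $n_0$ and $n_1$ work for the two successors. Choose $n'$ above $n_0$, $n_1$, $\min H_0$, and $\min H_1$. Choose $n \geq n'$ such that agreement below $n$ makes the strategy call some $M'$ that agrees with $M$ below $n'$.

In $M$, and so in $M'$, the set $H_0 \cap [0,n')$ lies below $H_1 \cap [0,n')$. Hence the former consists of $M'$-small numbers or the latter consists of $M'$-large numbers. As $M'$ has type $\omega+\omega^*$, it has a solution that agrees below $n'$ with $H_0$ or with $H_1$. Give this answer and apply the inductive hypothesis.

At the root we obtain a run with input $0^n1^\omega$ and output $0$, a contradiction.
\end{proof}

\section{Partial orders}\label{sec:po}

\subsection{The reduction}

A monotone sequence in a stable linear order enumerates the small or the large elements (see Wang \cite[Theorem 4.1]{Wang}). We apply this to an order whose cut codes all the types of a given partial order.

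\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $P$ be weakly stable, with type function $\ell$. For $x < y$, let $\ell_y(x)$ be $-1$ if $x <_P y$, be $1$ if $y <_P x$, and be $0$ otherwise. Let $\ell_y(x) = 0$ for $x \geq y$. Put
\[
\rho_y = \sum_x \ell_y(x)4^{-x}, \qquad \rho = \sum_x \ell(x)4^{-x},
\]
so that $\rho_y \to \rho$. If two sequences in $\{-1,0,1\}^\omega$ first differ at $x$, their sums differ in the same direction by at least $4^{-x}/3$. Thus $\rho$ computes $\ell$, and $P \oplus \rho$ computes a solution to $P$. We may therefore assume that $\rho$ is not $P$-computable, so $\rho \neq \rho_y$ for all $y$.

Suppose $y$ is small and $x < y$. If $\ell_y(x) = -1$ then $x$ is small, and if $\ell_y(x) = 0$ then $x$ is not large. So $\ell(x) \leq \ell_y(x)$ for all $x < y$, while $\ell(y) < \ell_y(y)$. Together with the dual argument, this shows that
\begin{equation}\label{eq:side}
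y \text{ small} \implies \rho_y > \rho, \qquad y \text{ large} \implies \rho_y < \rho.
\end{equation}

Let $M$ order the numbers $y$ by the value of $\rho_y$, with ties broken by $<$. Since $\rho_y \to \rho$ and $\rho_y \neq \rho$, the order $M$ is stable. Our three instances are $P^+$, $P^-$, and $M$. (If $M$ does not have type $\omega+\omega^*$, it has a $P$-computable infinite monotone sequence. We then use that sequence and submit any computable instance of $\SADS$.) Let $H^+$, $H^-$, and $H$ be solutions. A chain of $P^+$ or $P^-$ is a chain of $P$, so assume $H^+$ and $H^-$ are antichains.

Suppose $H$ is ascending. Then $\rho = \sup_{y \in H}\rho_y$, so $X = \{y : \rho_y < \rho\}$ is c.e.\ in $P \oplus H$. By \eqref{eq:side}, $X$ has no $P$-small element. Also, $H^-$ has no $P$-large element. If $X \cap H^-$ is infinite, we can thus enumerate infinitely many isolated numbers and compute a solution to $P$. Otherwise $\rho_y > \rho$ for almost all $y \in H^-$. Then $H^-$ gives approximations to $\rho$ from above and $H$ gives approximations from below. So $P \oplus H \oplus H^-$ computes $\rho$, and hence a solution.

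If $H$ is descending, argue dually with $H^+$.
\end{proof}

\subsection{Preliminaries for the separations}

A \emph{pattern} is a finite partial function $f$ from $\omega$ to $\{-1,0,1\}$. We write $f > m$ for $\dom f > m$, and call a set of patterns \emph{cofinal} if for every $m$ it has a member $f > m$.

Relative to a partial order $G$, a \emph{cut} is a pair $(D,U)$ of disjoint finite sets such that no element of $U$ is $G$-below an element of $D$. We write $(D,U) > m$ for $D \cup U > m$. A cut determines two patterns:
\[
(D,U)^- \text{ is $-1$ on $D$ and $0$ on $U$}, \qquad (D,U)^+ \text{ is $0$ on $D$ and $1$ on $U$}.
\]
Patterns of these forms are \emph{one-sided}. If $G$ is weakly stable with type function $\ell$, a pattern $f$ is \emph{correct} if $f \subseteq \ell$, and a cut is \emph{realized} if one of its two patterns is correct.

\begin{lemma}\label{lem:G}
There is a computable weakly stable partial order $G$ such that every cofinal c.e.\ set of one-sided patterns has a correct member.
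\end{lemma}

\begin{proof}
We use finite injury. At the start of stage $s$, the order is defined on $[0,s)$, and each number in $[0,s)$ has a label in $\{-1,0,1\}$. There are markers $m_0 < m_1 < \cdots$. Initially $m_e = e$ and every $e$ is unsatisfied. We maintain the following.
\begin{enumerate}
\item[(i)] The labeling is order preserving, and each number labeled $-1$ is below each number labeled $1$.
\item[(ii)] If $x < m_e \leq y < s$, then $x <_G y$ if and only if $x$ has label $-1$, and $y <_G x$ if and only if $x$ has label $1$.
\end{enumerate}

At stage $s$, look for the least unsatisfied $e$ with $m_e < s$ such that $W_{e,s}$ contains a one-sided pattern $f$ with domain in $[m_e,s)$. If there is one, it \emph{acts} by relabeling $[m_e,s)$. If $f = (D,U)^-$, the numbers $\leq_G$ some element of $D$ get $-1$ and the rest get $0$. If $f = (D,U)^+$, the numbers $\geq_G$ some element of $U$ get $1$ and the rest get $0$. The new labeling extends $f$. It satisfies (i) within $[m_e,s)$, and hence everywhere by (ii). Declare $e$ satisfied, and for all $e' > e$ declare $e'$ unsatisfied and set $m_{e'} = s + e'$. This preserves (ii).

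In any case, finish the stage by placing $s$ above the numbers labeled $-1$, below those labeled $1$, and incomparable with the others, and give it label $0$. By (i), the result is a partial order, and (i) and (ii) still hold.

Each $e$ acts finitely often, and only indices $e \leq x$ can relabel $x$. So the labels converge, $G$ is weakly stable, and the limit labels are the types. If $W_e$ is a cofinal set of one-sided patterns, then $e$ acts after the last action of any smaller index. The pattern it uses then is never disturbed, so it is correct.
\end{proof}

Fix this $G$, with type function $\ell$. Let $S$, $I$, and $L$ be its sets of small, isolated, and large numbers. Say $y$ is \emph{late} for a finite set $F$ if $y$ exceeds all its elements and, for each $x \in F$, we have $x <_G y \iff x \in S$ and $y <_G x \iff x \in L$. Almost every $y$ is late for $F$. The property in Lemma \ref{lem:G} is unaffected by reversing $G$ and negating all types, and we refer to this symmetry as \emph{duality}.

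We use three maps from $\{-1,0,1\}$ to itself:
\[
\up(i) = \min\{i+1,1\}, \qquad \dn(i) = \max\{i-1,-1\}, \qquad \zr(i) = 0.
\]
Shifts of this kind are applied to forcing conditions in \cite{ADSS} and \cite{Hughes}. We turn them into properties of oracles. The quantifiers in the next definition are modeled on Patey's dependent hyperimmunity \cite{Patey}, which is based on work of Lerman, Solomon, and Towsner \cite{LST}.

\begin{definition}
Let $Z$ be a set and $\alpha$ a map from $\{-1,0,1\}$ to itself.
\begin{enumerate}
\item A \emph{$Z$-test} is a $Z$-c.e.\ set $W$ of pairs $(f,T)$, where $f$ is a pattern and $T$ is a finite set. It is \emph{plain} if $T = \emptyset$ in all its pairs, and we then regard it as a set of patterns.
\item $W$ is \emph{essential} if for every $m$ there is a correct $f > m$ such that for every $n$ there is a $T > n$ with $(f,T) \in W$.
\item A pair $(f,T)$ is an \emph{$\alpha$-hit} if $\alpha \circ f$ is correct and $T \subseteq I$.
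\item $Z$ \emph{admits} $\alpha$ if every essential plain $Z$-test contains an $\alpha$-hit. It \emph{strongly admits} $\alpha$ if every essential $Z$-test does.
\end{enumerate}
\end{definition}

A plain test is essential exactly when its correct members are cofinal. Both forms of admission pass from $Z$ to any set that $Z$ computes.

\begin{lemma}\label{lem:admit}
\
\begin{enumerate}
\item If $Z$ admits two of $\up$, $\dn$, $\zr$, then $Z$ computes no solution to $G$.
\item If $Z$ strongly admits $\alpha$, then $Z$ admits $\alpha$ and $\zr$.
\item $\emptyset$ strongly admits $\up$ and $\dn$.
\item If $Z$ admits $\up$ and $\dn$, then $Z$ strongly admits $\dn$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X$ be infinite and $Z$-computable, and let $i$ be the type of infinitely many of its elements. The patterns $\{x \mapsto i\}$ with $x \in X$ form an essential plain test. Whatever $i$ is, two of the three maps $\alpha$ have the property that exactly one of $i$ and $\alpha(i)$ is $0$. So $Z$ admits such an $\alpha$, and $X$ has an element of type $\alpha(i)$. Thus $X$ meets both $I$ and its complement, and is not a solution.

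(2) The claim about $\alpha$ is immediate. If $W$ is an essential plain test, then $\{(\emptyset,\dom f) : f \in W\}$ is essential. An $\alpha$-hit in it gives $f \in W$ with $\dom f \subseteq I$.

(3) Let $W$ be an essential $\emptyset$-test. For $(f,T) \in W$ with $\dom f < T$, put $D = f^{-1}\{-1\} \cup T$ and $U = f^{-1}\{0,1\}$, and enumerate $(D,U)^+$ if $(D,U)$ is a cut. It is a cut whenever $f$ is correct and the elements of $T$ are late for $\dom f$. So the enumerated set is cofinal, and has a correct member by Lemma \ref{lem:G}. The corresponding $(f,T)$ is a $\up$-hit. The case of $\dn$ is dual.

(4) First, $Z$ admits $\up \circ \up$, which is the constant map $1$. Indeed, if $W$ is an essential plain test, then so is $\{f \in W : f > m\}$ for each $m$. Hence $\{\up \circ f : f \in W\}$ is essential, and we can apply admission of $\up$ again.

Now let $W$ be any essential $Z$-test. Let $W'$ consist of the patterns $f \cup (T \times \{1\})$ with $(f,T) \in W$ and $\dom f < T$. Given $m$, take a correct $f > m$ as in the definition of essential. Consider all patterns whose domain is some $T$ with $(f,T) \in W$, $T > m$, and $\dom f < T$. They form an essential plain $Z$-test, so one such $T$ is contained in $L$. Thus $W'$ has a correct member above $m$, and $W'$ is essential. A $\dn$-hit in $W'$ comes from a $\dn$-hit in $W$.
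\end{proof}

Call a computable $\omega$-ordered partial order $\prec$ \emph{proper} if it has no computable solution. A number is \emph{live} if it has infinitely many $\prec$-successors, and \emph{dead} otherwise. Predecessors of live numbers are live, and successors of dead numbers are dead. An infinite chain consists of live numbers. An infinite set of dead numbers can be effectively thinned to an infinite antichain.

\begin{lemma}\label{lem:live}
A proper order has a live element, and each live element has infinitely many live and infinitely many dead successors.
\end{lemma}

\begin{proof}
Let $X$ be $\omega$ or the set of successors of a live element. It is infinite, computable, and closed upward. If almost all its elements were dead, it would contain a computable infinite antichain. If almost all were live, then repeatedly searching for a successor, starting from a large enough element, would give a computable infinite chain.
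\end{proof}

\begin{definition}
For a proper order $\prec$, let $\mathbb{P}(\prec)$ be the following notion of forcing. A \emph{condition} is a triple $p = (n^p,C^p,A^p)$, where $C^p \subseteq [0,n^p)$ is a nonempty chain of live numbers and $A^p \subseteq [0,n^p)$ is an antichain of dead numbers. A condition $q$ \emph{extends} $p$ if
\begin{itemize}
\item $n^q \geq n^p$, $C^q \cap [0,n^p) = C^p$, and $A^q \cap [0,n^p) = A^p$;
\item $A^q \setminus A^p \succ \max C^p$.
\end{itemize}
\end{definition}

We regard $C^p$ and $A^p$ as strings of length $n^p$. A filter is \emph{generic over $Z$} if it meets every dense set that is arithmetical in $Z$. By Lemma \ref{lem:live}, such a filter yields an infinite chain $C$ and an infinite antichain $A$. For two proper orders $\prec_1$ and $\prec_2$, we use the product forcing and obtain $C_1,A_1,C_2,A_2$.

These forcings and the function $\ell$ are arithmetical, so two standard facts apply. First, a statement arithmetical in $Z$ that holds of the generic sets is forced by some condition in the filter, meaning that it holds for all filters through that condition that are generic over $Z$. Second, each coordinate of a generic for the product is generic over the other coordinate.

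A \emph{selection} $\sigma$ chooses one of $C_j$ and $A_j$ for some of the indices $j$, and $H_\sigma$ is the join of the chosen sets. A \emph{$\sigma$-certificate} $E$ has an entry $E_j$ for each of these indices, which is a number if $C_j$ is chosen and a finite set if $A_j$ is chosen. It is \emph{sound} if its numbers are live and its finite sets consist of dead numbers, in the respective orders. The next lemma converts a failure of admission into an object that does not depend on the generic sets for its enumeration.

\begin{lemma}\label{lem:trap}
Take a filter generic over $Z$, for one or two proper orders, and a selection $\sigma$. Suppose $W$ is an essential $(Z \oplus H_\sigma)$-test with no $\alpha$-hit. Then there are numbers $b_j \in C_j$ and a $Z$-c.e.\ set $V$ of triples $(f,T,E)$, with $E$ a $\sigma$-certificate and with $T = \emptyset$ if $W$ is plain, such that:
\begin{enumerate}
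\item[(a)] if $(f,T,E) \in V$ and $(f,T)$ is an $\alpha$-hit, then $E$ is not sound;
\item[(b)] for all $m$ and all live $c_j \succeq_j b_j$, there is a correct $f > m$ such that for every $n$ there is a triple $(f,T,E) \in V$ with $T > n$, with $E$ sound, and with $E_j \succ_j c_j$ for each entry $E_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W = W_e^{Z \oplus H_\sigma}$. If $W$ is plain, choose $e$ so that the test is plain for every oracle. Let $p = (p_j)$ in the filter force that this test is essential and has no $\alpha$-hit, and put $b_j = \max C^{p_j}$.

Consider tuples of strings $\tau_j$, one for each index of $\sigma$, as follows. If $C_j$ is chosen, $\tau_j$ is a chain extending the string $C^{p_j}$, and we let $E_j$ be its largest element. If $A_j$ is chosen, $\tau_j$ is an antichain extending the string $A^{p_j}$ whose new elements are $\succ_j b_j$, and we let $E_j$ be the set of new elements. Enumerate $(f,T,E)$ in $V$ when $e$ enumerates $(f,T)$ from $Z$ and such a tuple.

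If $E$ is sound, the strings $\tau_j$ are components of an extension of $p$. So $(f,T)$ is not an $\alpha$-hit, which proves (a).

For (b), choose live $c_j' \succ_j c_j$ with $c_j' \geq n^{p_j}$, and extend each $p_j$ to
\[
(c_j'+1,\ C^{p_j} \cup \{c_j'\},\ A^{p_j}).
\]
Take any filter through this extension that is generic over $Z$. The test it produces is essential. Long initial segments of its chosen sets give the required triples, since all their new elements are $\succeq_j c_j'$.
\end{proof}

We call $V$ an \emph{$\alpha$-trap} for $\sigma$, and omit $T$ in the plain case. Property (b) persists if $b_j$ is replaced by a larger element of $C_j$. So finitely many traps obtained from one filter can be assumed to share the numbers $b_j$.

The following lemma rests on placing an antichain above a chain, a device used in \cite{HS} and \cite{ADSS}.

\begin{lemma}\label{lem:split}
Let $(C,A)$ be generic over $Z$ for a proper order, and suppose $Z \oplus C$ does not admit $\alpha$. If $Z$ admits $\alpha$, then so does $Z \oplus A$. If $Z$ strongly admits $\alpha$, then so does $Z \oplus A$.
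\end{lemma}

\begin{proof}
Suppose one of the two assertions fails. Let $V$ be a plain $\alpha$-trap for $C$. Let $V'$ be an $\alpha$-trap for $A$, plain in the case of the first assertion. Let $W$ be the $Z$-test consisting of the pairs $(f \cup g,T)$ such that, for some $c$ and $E$,
\[
(f,c) \in V, \qquad (g,T,E) \in V', \qquad \dom f < \dom g, \qquad E \succ c.
\]
Apply (b) to $V$, and then to $V'$ with the live number $c$ so obtained. This shows that $W$ is essential. It is plain if $V'$ is, so by hypothesis it has an $\alpha$-hit $(f \cup g,T)$, with witnesses $c$ and $E$. By (a) for $V$, the number $c$ is dead. Then all elements of $E$ are dead, so $E$ is sound. This contradicts (a) for $V'$.
\end{proof}

One case of the proof will require solutions built in a different way.

\begin{definition}
A \emph{guard system} for a proper order is a c.e.\ set of triples $(D,U,a)$, with $(D,U)$ a cut of $G$, such that
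\begin{itemize}
\item $a$ is dead whenever $(D,U)$ is realized;
\item for each $m$, some triple has $(D,U) > m$ and $a > m$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:guard}
If proper orders $\prec_1$ and $\prec_2$ both have guard systems, then they have infinite antichains whose join computes no solution to $G$.
\end{lemma}

\begin{proof}
An \emph{entry} is a tuple $(j,D,U,a)$ with $(D,U,a)$ in the guard system for $\prec_j$. We build an infinite sequence $Q$ of entries. Unions and inclusions of cuts are taken componentwise.

A condition is a pair $(Q_0,m)$, where $Q_0$ is a finite sequence of entries whose cuts are realized, the union $(D_0,U_0)$ of these cuts is a cut, and every $y > m$ is late for $D_0 \cup U_0$. An extension is a condition obtained by appending entries with cuts $> m$ and possibly increasing $m$. Since $D_0 \cap L = U_0 \cap S = \emptyset$, the union of $(D_0,U_0)$ with any cut $> m$ is again a cut.

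By Lemma \ref{lem:G}, we can therefore extend any condition by an entry with prescribed $j$ and arbitrarily large $a$. Doing so infinitely often ensures that $Q$ computes an infinite set of dead numbers, and so an infinite antichain, for each order.

It remains to ensure, given $(Q_0,m)$, an index $e$, and $X \in \{I, S \cup L\}$, that $W_e^Q$ is not an infinite subset of $X$. Let $W$ be the c.e.\ set of patterns $f = (D,U)^{\pm}$, with $(D,U) > m$ a cut, for which there are
\begin{itemize}
\item a finite sequence $Q'$ of entries whose cuts are included in $(D,U)$, and
\item a number $y \in (D \cup U) \cap W_e^{Q_0Q'}$ such that numbers of type $f(y)$ are not in $X$.
\end{itemize}

If $W$ is cofinal, it has a correct member. The cuts in the corresponding $Q'$ are realized, so $Q_0Q'$, with a large enough bound, is an extension. It puts a number $y \notin X$ into $W_e^Q$.

Otherwise, take $m' \geq m$ such that $W$ has no member $f > m'$, and pass to $(Q_0,m')$. We claim that $W_e^Q$ then has no element $y > m'$. Suppose such a $y$ is enumerated from an initial segment $Q_0Q'$ of $Q$. The union $(D,U)$ of the cuts in $Q'$ is a cut $> m'$. Add $y$ to $U$ if $y$ is $\geq_G$ some element of $U$, and to $D$ otherwise. The result is still a cut $> m'$. Exactly one of its two patterns gives $y$ the value $0$, so one of them belongs to $W$. This contradicts the choice of $m'$.
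\end{proof}

\subsection{Proofs of the separations}

We prove the three parts of Theorem \ref{thm:main} in turn.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $\prec_1$ and $\prec_2$ be given. By Lemma \ref{lem:admit}, $G$ has no computable solution, so we are done if both orders have one. If exactly one does, replace it by a copy of the other. Thus we may assume that both are proper. Take $C_1,A_1,C_2,A_2$ generic over $\emptyset$. By Lemma \ref{lem:admit}(1), we are done if some join of one set from each pair admits two of $\up$, $\dn$, $\zr$.

\heading{Case 1:} some $C_j$, say $C_1$, admits both $\up$ and $\dn$. By parts (4) and (2) of Lemma \ref{lem:admit}, it also admits $\zr$. By Lemma \ref{lem:split}, each of the three maps is admitted by $C_1 \oplus C_2$ or by $C_1 \oplus A_2$. So one of these sets admits two of them.

\heading{Case 2:} some $\alpha \in \{\up,\dn\}$ is admitted by neither $C_1$ nor $C_2$. By Lemmas \ref{lem:admit}(3) and \ref{lem:split}, $A_1$ strongly admits $\alpha$. Since $A_1 \oplus C_2$ does not admit $\alpha$, Lemma \ref{lem:split} shows that $A_1 \oplus A_2$ strongly admits $\alpha$. So it admits $\alpha$ and $\zr$.

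\heading{Case 3:} otherwise. After renumbering, $C_1$ admits $\dn$ but not $\up$, and $C_2$ admits $\up$ but not $\dn$. Then $C_1 \oplus C_2$ admits neither. By Lemma \ref{lem:split}, $C_1 \oplus A_2$ admits $\dn$ and $A_1 \oplus C_2$ admits $\up$. We are done if either of these admits $\zr$, so suppose neither does. We show that both orders have guard systems, which suffices by Lemma \ref{lem:guard}. Our assumptions are preserved by duality combined with exchanging the indices $1$ and $2$, so we need only treat $\prec_1$.

Take plain c.e.\ traps as follows: a $\up$-trap $V_1$ for $C_1$, a $\dn$-trap $V_2$ for $C_2$, and a $\zr$-trap $V_3$ for the selection of $C_1$ and $A_2$. Search for
\[
(f,c_1) \in V_1, \qquad (g,c_2) \in V_2, \qquad (h,(a,E)) \in V_3
\]
such that $f$, $g$, $h$ have pairwise disjoint domains, $a \succ_1 c_1$, and $E \succ_2 c_2$. Put
\[
D = f^{-1}\{-1\} \cup g^{-1}\{-1,0\}, \qquad U = f^{-1}\{0,1\} \cup g^{-1}\{1\} \cup \dom h,
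\]
and enumerate $(D,U,a)$ if $(D,U)$ is a cut.

Suppose $(D,U)^+$ is correct. It extends $\up \circ f$, so $c_1$ is dead, and hence so is $a$. Suppose instead that $(D,U)^-$ is correct. It extends $\dn \circ g$, so $c_2$ is dead, and hence so is every element of $E$. It also extends $\zr \circ h$, so the certificate $(a,E)$ is not sound. Again $a$ must be dead.

Finally, fix $m$. Applying (b) to the three traps in turn, we find data as above with $a > m$, with $f,g,h > m$ correct, and with the elements of each domain late for the preceding domains. We check that $(D,U)$ is then a cut. Let $x \in D$ and $y \in D \cup U$ with $y <_G x$. Since $x$ is not large, $y$ is not in a later domain than $x$. If $y$ is in the same domain as $x$, then $y \in D$ because $\ell$ is order preserving. If $y \in \dom f$ and $x \in \dom g$, then $y$ is small because $x$ is late, so again $y \in D$. Thus the enumerated triples form a guard system.
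\end{proof}

For part (2) we adapt the argument by which \cite{LST} and \cite{Patey} separate $\ADS$ from $\SCAC$.

\begin{lemma}\label{lem:ads}
If $Z$ strongly admits $\alpha$, then every $Z$-computable linear order $M$ has an infinite monotone sequence $H$ such that $Z \oplus H$ strongly admits $\alpha$.
\end{lemma}

\begin{proof}
We may assume that $M$ has no $Z$-computable infinite monotone sequence. Then every infinite $Z$-computable set has an $M$-least and an $M$-greatest element.

Call a pair of strings $(\tau_0,\tau_1)$ \emph{separated} if $\tau_0$ is ascending, $\tau_1$ is descending, and all elements of $\tau_0$ are $M$-below all elements of $\tau_1$. It is a \emph{condition} if also infinitely many numbers lie $M$-between the two. Among such numbers beyond both strings, we can add the $M$-least to $\tau_0$ and the $M$-greatest to $\tau_1$, and still have a condition. We interleave this step with those below, and so build infinite monotone sequences $H_0$ and $H_1$.

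Given a condition $(\tau_0,\tau_1)$ and indices $e_0,e_1$, let $W$ be the $Z$-test of all pairs $(f_0 \cup f_1, T_0 \cup T_1)$ such that $f_0$ and $f_1$ are compatible and, for some separated pair $(\tau_0',\tau_1')$ extending the condition, $(f_i,T_i) \in W_{e_i}^{Z \oplus \tau_i'}$ for both $i$.

If the tests $W_{e_i}^{Z \oplus H_i}$ both turn out to be essential, then initial segments of $H_0$ and $H_1$ witness that $W$ is essential. So if $W$ is not essential we do nothing. Otherwise take an $\alpha$-hit in $W$, with witness $(\tau_0',\tau_1')$. Every number is $M$-above all of $\tau_0'$ or $M$-below all of $\tau_1'$. Hence $(\tau_0',\tau_1)$ or $(\tau_0,\tau_1')$ is a condition, and passing to it puts an $\alpha$-hit into one of the two tests.

Thus for no pair $e_0,e_1$ are both tests essential and without an $\alpha$-hit. So $Z \oplus H_0$ or $Z \oplus H_1$ strongly admits $\alpha$.
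\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
The given order has a solution that strongly admits some $\alpha \in \{\up,\dn\}$. If there is a computable solution, this is Lemma \ref{lem:admit}(3). Otherwise take a generic pair $(C,A)$. If $C$ admits $\up$ and $\dn$, it strongly admits $\dn$ by Lemma \ref{lem:admit}(4). If $C$ fails to admit one of them, then $A$ strongly admits that one by Lemma \ref{lem:split}.

Starting from this solution, iterate Lemma \ref{lem:ads}, dovetailing over all linear orders that become computable. We obtain a Turing ideal satisfying $\ADS$ all of whose members strongly admit $\alpha$. By parts (1) and (2) of Lemma \ref{lem:admit}, it contains no solution to $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Suppose $\Psi$ takes every tuple of solutions to orders $\prec_j$, $j < k$, to a solution to $G$. Computable solutions can be built into $\Psi$, so assume all the orders are proper. Then $k \geq 1$, as $G$ has no computable solution.

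Let $J \subseteq \{0,\ldots,k-1\}$. A \emph{$J$-solution} is a tuple $(H_j)_{j<k}$ in which $H_j$ is an infinite chain for $j \in J$ and an infinite antichain of dead numbers for $j \notin J$. A \emph{$J$-segment} is a tuple of strings that are chains for $j \in J$ and antichains for $j \notin J$. It is \emph{sound} if the former have only live elements and the latter only dead ones. By Lemma \ref{lem:live}, a sound $J$-segment extends to a $J$-solution. Moreover, the new elements in coordinate $j$ can be taken above any given live $y_j$, provided that for $j \in J$ all elements of the $j$th string are $\preceq_j y_j$.

\heading{Step 1: fixing the kind of output.} We choose live numbers $b_j$, and say a tuple is \emph{above $b$} if for each $j$ all elements of its $j$th coordinate are $\succ_j b_j$. Start with arbitrary live $b_j$, and treat the sets $J$ one at a time.

Suppose $\Psi$ takes some $J$-solution above $b$ to a chain. Fix an initial segment $\tau^J$ of that solution, with at least one element in each coordinate, on which $\Psi$ already outputs two elements. For $j \in J$, replace $b_j$ by the largest element of $\tau^J_j$. We say $J$ has \emph{chain type}. If there is no such solution, $J$ has \emph{antichain type}.

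The numbers $b_j$ only move up in $\prec_j$, so at the end the following hold.
\begin{itemize}
\item If $J$ has chain type, then $\tau^J$ is sound, its elements in each coordinate $j \in J$ are $\preceq_j b_j$, and $\Psi$ takes every $J$-solution extending $\tau^J$ to a subset of $S \cup L$.
\item If $J$ has antichain type, then $\Psi$ takes every $J$-solution above $b$ to a subset of $I$.
\end{itemize}
List all the sets $J$ as $J_1,\ldots,J_N$ in order of non-increasing size, and let $\mathcal{A}$ be the set of $t$ such that $J_t$ has antichain type.

\heading{Step 2: ladders.} A \emph{ladder} consists of a finite set $R$ and numbers
\[
b_j \prec_j c_j^0 \prec_j c_j^1 \prec_j \cdots \prec_j c_j^N \qquad (j < k)
\]
with the following property. For each $t \notin \mathcal{A}$ with $1 \leq t \leq N$, there is a $J_t$-segment extending $\tau^{J_t}$ on which $\Psi$ outputs an element of $R$, and whose new elements in coordinate $j$ are $\preceq_j c_j^t$ if $j \in J_t$ and $\succ_j c_j^{t-1}$ if $j \notin J_t$. The set of ladders is c.e.

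For any live $c_j^0 \succ_j b_j$ and any $m$, there is a ladder starting with these numbers and having $R > m$. To see this, choose live $c_j^t$ by induction on $t$. If $t \in \mathcal{A}$, take any live successors of the $c_j^{t-1}$. Otherwise extend $\tau^{J_t}$ to a $J_t$-solution with new elements above the $c_j^{t-1}$. Take a segment of it, extending $\tau^{J_t}$, on which $\Psi$ outputs a number greater than $m$, and put that number in $R$. For $j \in J_t$, let $c_j^t$ be an element of the $j$th chain beyond this segment. For $j \notin J_t$, take any live successor of $c_j^{t-1}$.

\heading{Claim.} \emph{If a ladder has $R \subseteq I$, then $\{j : c_j^t \text{ is live}\} = J_t$ for some $t \in \mathcal{A}$.}
\smallskip

Let $K_t = \{j : c_j^t \text{ is live}\}$, so $K_0 \supseteq \cdots \supseteq K_N$. For $w \leq k$, let $t_w$ be the last $t$ with $|J_t| = w$, and let $t_{k+1} = 0$. Take the greatest $w \leq k$ with $|K_{t_w}| \geq w$. Then $|K_{t_{w+1}}| \leq w$, so $K_t$ is one and the same set of size $w$ for $t_{w+1} \leq t \leq t_w$. This set is $J_t$ for some $t$ with $t_{w+1} < t \leq t_w$, and for this $t$ we have $K_{t-1} = K_t = J_t$. If $t$ were not in $\mathcal{A}$, the $J_t$-segment in the definition of the ladder would be sound, and Step 1 would give an element of $R$ outside $I$. This proves the claim.

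\heading{Step 3: configurations.} A \emph{configuration} consists of finitely many ladders $(R_n,(c^t_{j,n}))$, $n < r$, numbers $a^t_{j,n} \succeq_j c^t_{j,n}$, and a finite set $Y$, such that
\begin{enumerate}
\item[(i)] $(\bigcup_{n<r} R_n, Y)$ is a cut of $G$;
\item[(ii)] for every $\theta : [0,r) \to \mathcal{A}$, there are a $t \in \mathcal{A}$ and a $J_t$-segment on which $\Psi$ outputs an element of $Y$, and whose elements in coordinate $j$ belong to $\{c^0_{j,n} : \theta(n) = t\}$ if $j \in J_t$, and to $\{a^t_{j,n} : \theta(n) = t\}$ if $j \notin J_t$.
\end{enumerate}
The set of configurations is c.e. We show that for each $m$ there is one whose cut is $> m$.

Choose ladders for all $n \in \omega$ inductively. First pick live numbers $c^0_{j,n} \succ_j b_j$, with $c^0_{j,n} \succ_j c^0_{j,n-1}$ if $n > 0$, that are larger than all previously chosen $a^t_{j,n'}$ and all of their $\prec_j$-successors. The patterns $(R,\emptyset)^-$ of the ladders that start with these numbers and have $R > m$ form a cofinal c.e.\ set. By Lemma \ref{lem:G}, one such ladder has $R_n \subseteq S$. Then choose dead numbers $a^t_{j,n} \succeq_j c^t_{j,n}$, using Lemma \ref{lem:live} if $c^t_{j,n}$ is live. Being dead, they have finitely many successors, so the induction can continue.

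For each $j$, the numbers $c^0_{j,n}$ form an infinite chain. For each $j$ and $t$, the numbers $a^t_{j,n}$ form an infinite antichain. Given $\theta : \omega \to \mathcal{A}$, take $t$ with $\theta^{-1}(t)$ infinite. The sets displayed in (ii) then form a $J_t$-solution above $b$, so on some segment of it $\Psi$ outputs an element of $I$ greater than $m$. This segment involves only finitely many values of $\theta$. By compactness, (ii) holds for some $r \geq 1$ and some finite $Y \subseteq I$ with $Y > m$. (If $\mathcal{A} = \emptyset$, it holds vacuously.) Clause (i) holds because no isolated number is below a small one.

\heading{Step 4: the contradiction.} By Lemma \ref{lem:G}, some configuration has $(\bigcup_n R_n,Y)^+$ correct. That is, each $R_n \subseteq I$ and $Y \subseteq L$. For each $n < r$, let $\theta(n) \in \mathcal{A}$ be given by the claim, and take $t$ and a $J_t$-segment as in (ii).

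If $\theta(n) = t$, then $c^0_{j,n}$ is live for $j \in J_t$ and $a^t_{j,n}$ is dead for $j \notin J_t$. So the segment is sound, and it extends to a $J_t$-solution above $b$. On this solution $\Psi$ outputs an element of $L$, although $J_t$ has antichain type.
\end{proof}

\end{document}
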